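\documentclass{article}

\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\defi}{\operatorname{def}}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\Gnn}{(\mathcal G_n)_{n\in\N}}
\newcommand{\momn}{\tilde d_\alpha(n)}
\newcommand{\MC}{\ensuremath{p\text{-}\mathrm{MC}(\mathrm{FO},\mathfrak G_{\mathit{lb}})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerpreview}{Theorem}
\newenvironment{preview}[1]
  {\renewcommand\theinnerpreview{#1}\innerpreview}{\endinnerpreview}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{First-Order Model-Checking in Random Graphs\\ by Counting Short Cycles}
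\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Complex networks are commonly studied through random graph models, and many
questions about them can be phrased in first-order logic. Dreier, Kuinke and
Rossmanith showed that all such questions can be answered in almost linear
expected time on $\alpha$-power-law-bounded models with $\alpha\ge3$. Among these
models are preferential attachment graphs, sparse Erd\H{o}s--R\'enyi graphs, and
Chung--Lu graphs with exponent at least three.

We give a short proof of their theorem, with the same run time for every
$\alpha>2$. It has two independent halves. On any graph, model-checking takes time
linear in the number of short paths and polynomial in the number of short cycles.
On a power-law-bounded random graph, the expectation of this product is bounded by
a direct count, because the union of one path and any number of cycles has at most
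two vertices of degree less than two. The proof needs no protrusion decompositions
and no tail bounds.
\end{abstract}

\section{Introduction}

Social, biological and technical networks have few edges, but these edges are
spread very unevenly: a small number of hubs is adjacent to a large number of
vertices. Random graph models such as preferential attachment~\cite{BA} and the
Chung--Lu model~\cite{CL} reproduce this behavior. They give us a setting in which
one can prove that an algorithm is fast on a typical network.

An \emph{algorithmic meta-theorem} does this for all problems of a logic at once.
For first-order logic the task is the following, where $\mathfrak G_{\mathit{lb}}$
is the class of vertex-labeled graphs.

\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\MC}\\[2pt]
\emph{Input:} & A labeled graph $G$ and a first-order sentence $\varphi$\\
\emph{Parameter:} & The length $|\varphi|$ of $\varphi$\\
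\emph{Problem:} & Decide whether $G\models\varphi$.
\end{tabular}}
\end{center}

The problem is AW[$*$]-complete in general~\cite{DFT}, and fixed parameter
tractable (FPT) on nowhere dense graph classes~\cite{GKS}. The latter result does
not reach preferential attachment graphs, which are asymptotically almost surely
somewhere dense~\cite{DKRminors}. Dreier, Kuinke and Rossmanith~\cite{DKR}
nevertheless obtained almost linear expected FPT time on these graphs, and on a
wide family of models that they call \emph{power-law-bounded}. Their proof is long.
It develops a decomposition theory for the neighborhoods of such random graphs.

In this work we show that one number can take the place of this theory: the number
of short cycles in the whole graph.

\subsection{Average Case Complexity}

We measure run time exactly as in~\cite{DKR}. A \emph{random graph model} $\Gnn$
assigns to each $n$ a distribution $\Gn$ over the simple graphs on a fixed set of
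$n$ vertices. The graph is random, but its labels are chosen by an adversary who
sees the graph.

\begin{definition}\label{def:time}
A deterministic algorithm solves \MC{} on $\Gnn$ in \emph{expected time}
$T(|\varphi|,n)$ if it is correct on all inputs and the following holds for all $n$
and $\varphi$. For every function $L$ that equips each graph with at most
$|\varphi|$ labels, the expected number of steps on input $(L(G),\varphi)$ with
$G\sim\Gn$ is at most $T(|\varphi|,n)$.
\end{definition}

In particular, rare inputs cannot be ignored. They contribute their run time,
weighted by their probability.

\subsection{Previous Work}

Grohe~\cite{Grohe01} treated Erd\H{o}s--R\'enyi graphs of subpolynomial average
degree. Demaine et al.~\cite{Demaine} proved that certain Chung--Lu and
configuration graphs have bounded expansion with high probability. On the negative
side, Dreier and Rossmanith~\cite{DRhard} ruled out expected FPT time on Chung--Lu
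graphs with rational exponent $2.5<\alpha<3$, unless
$\mathrm{AW}[*]\subseteq\mathrm{FPT/poly}$.

The closest work is~\cite{DKR} itself, which contains the only earlier proof of
the theorem that we know of. We keep its outer frame, which is to localize, to
compress, and then to use brute force. Several of our tools are also known.
\begin{itemize}
\item Bounding a subgraph count by a product with one sum per vertex is a standard
device, and is used in~\cite[Section~5]{DKR}. For preferential attachment graphs,
Bollob\'as and Riordan~\cite{BR} showed that the expected number of cycles of a
fixed length is polylogarithmic. Dreier and Rossmanith~\cite{DRmotif} counted
motifs in these graphs in expected quasilinear time.
\item Dreier, Kuinke, Le Xuan and Rossmanith~\cite{DKLR} analyzed a neighborhood in
an Erd\H{o}s--R\'enyi graph as a breadth-first search tree with extra edges, and
singled out the paths from these edges to the root. This construction also appears
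in~\cite{DKR}.
\item Shrinking trees of bounded height by deleting repeated subtrees is the method
of Gajarsk\'y and Hlin\v{e}n\'y~\cite{GH}.
\item Evaluating Gaifman's normal form with a greedy search for scattered vertices
is due to Frick and Grohe~\cite{FG}.
\end{itemize}
Our contribution is to see that the total number of short cycles controls the run
time, and that all its moments are small. These elementary tools then suffice. We
prove everything we need except Gaifman's theorem and the textbook
Ehrenfeucht--Fra\"iss\'e theorem.

\section{Our Results}

\subsection{Power-Law-Boundedness}

The following is~\cite[Definition~2.1]{DKR}, with the correction factor given a
name. Constants in $O$-notation may depend on the model and on $\alpha$ in this
definition and in $\momn$ below. To cover small $n$, we read $\log(n)$ as
$\max(2,\log_2 n)$.

\begin{definition}\label{def:plb}
For $\alpha>2$ let $w_i=(n/i)^{1/(\alpha-1)}/\sqrt n$. A model $\Gnn$ is
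\emph{$\alpha$-power-law-bounded} if the vertices of each $\Gn$ can be ordered as
$v_1,\dots,v_n$ so that every set $E$ of vertex pairs satisfies
\[
\Pr\bigl[E\subseteq E(\Gn)\bigr]\le \kappa(n)^{|E|^2}\prod_{v_iv_j\in E}w_iw_j .
\]
Here $\kappa(n)=O(1)$ if $\alpha>3$, and $\kappa(n)=\log(n)^{O(1)}$ if $\alpha=3$.
If $\alpha<3$, then for each $\varepsilon>0$ the bound has to hold with some
$\kappa(n)=O(n^\varepsilon)$.
\end{definition}

\subsection{Model Checking}

Run times are stated in terms of
\[
\momn=\begin{cases}
O(1)&\alpha>3\\
\log(n)^{O(1)}&\alpha=3\\
O(n^{3-\alpha})&\alpha<3.
\end{cases}
\]
Our goal is the main theorem of Dreier, Kuinke and
Rossmanith~\cite[Theorem~8.5]{DKR}.

\begin{preview}{\ref{thm:main}}
There is a computable function $f$ such that \MC{} can be solved in expected time
$\momn^{f(|\varphi|)}n$ on all $\alpha$-power-law-bounded random graph models.
\end{preview}

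We derive it from a statement without any randomness. Let $p_\ell(G)$ be the
number of paths and $c_\ell(G)$ the number of cycles in $G$ that have at most
$\ell$ edges. Both are counted as subgraphs, and a single vertex is a path.

\begin{preview}{\ref{thm:det}}
There are a computable function $\rho$ and an algorithm that decides
$G\models\varphi$, for every sentence $\varphi$ and every graph $G$ with at most
$|\varphi|$ labels, in time $\ell\cdot p_\ell(G)\,(1+c_\ell(G))^\ell$, where
$\ell=\rho(|\varphi|)$.
\end{preview}

\subsection{Structure}

The only feature of the weights $w_i$ that matters is the sum of their squares.

\begin{definition}\label{def:bounded}
Let $D\ge2$. A random graph $G$ on a fixed vertex set is \emph{$D$-bounded} if
there are vertex weights $w_v\ge0$ such that $\sum_v w_v^2\le D$ and every set $E$
of vertex pairs satisfies
$\Pr[E\subseteq E(G)]\le D^{|E|^2}\prod_{uv\in E}w_uw_v$.
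\end{definition}

Power-law-bounded graphs are $D$-bounded with $D=\momn$ (Lemma~\ref{lem:weights}).
The next theorem is all we need to know about their structure.

\begin{preview}{\ref{thm:moment}}
If $G$ is a $D$-bounded random graph with $n$ vertices and $\ell\ge1$, then
\[
\E\bigl[p_\ell(G)\,(1+c_\ell(G))^\ell\bigr]\le D^{5(\ell+1)^4}\,n .
\]
\end{preview}

\section{Techniques}

Let us first recall the route taken in~\cite{DKR}. The vertices are split into
three parts according to their weight, using parameters $b$ and $\mu$. Forbidden
edge sets show that this partition fails with probability roughly $b^{-\mu^2/10}$.
A long combinatorial analysis turns the partition into protrusion decompositions
of all neighborhoods. An algorithm then recovers part of each decomposition, and
compresses it to size roughly $b^{O(\mu)}$ with the theorems of Courcelle and of
Feferman and Vaught. Finally $\mu$ is chosen so that the failure probability
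outweighs the run time.

We never separate the hubs from the other vertices. Consider $\alpha=3$, where
$w_i=i^{-1/2}$. When we count copies of a fixed graph, a vertex of degree $k$
contributes the factor $\sum_i i^{-k/2}$. This is $O(\log n)$ whenever $k\ge2$, so
graphs of minimum degree two have only polylogarithmically many copies in
expectation. A union of cycles has minimum degree two, however the cycles overlap.
Hence \emph{every} moment of $c_\ell$ is polylogarithmic. Adding a path creates at
most two leaves, and each of them costs a factor $O(\sqrt n)$.

We can therefore afford any polynomial dependence on $c_\ell$, and a crude
compression is enough. A neighborhood consists of a tree of bounded depth and at
most $c_\ell$ further edges. We keep these edges together with their paths to the
root, and prune the trees hanging off this core.

Section~\ref{sec:count} contains the counting argument and
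Section~\ref{sec:kernel} the compression. Section~\ref{sec:mc} combines them with
Gaifman's theorem. Section~\ref{sec:models} turns to concrete models.

\section{Notations and Definitions}

\subsection{Graph Notation}

Graphs are finite, simple and nonempty. We write $|G|=|V(G)|$ and
$\|G\|=|V(G)|+|E(G)|$, so that $\|G\|=p_1(G)$. The set $N_r(v)$ contains the
vertices within distance $r$ of $v$, and $N_r(S)=\bigcup_{v\in S}N_r(v)$. A
\emph{label} is a subset of the vertices. Induced subgraphs inherit the labels,
and isomorphisms of labeled graphs preserve them. Algorithms run on a random
access machine and receive graphs as adjacency lists.

\subsection{First-Order Logic}

Formulas may use equality, adjacency, and one unary predicate per label. We write
$H\equiv_qH'$ if $H$ and $H'$ satisfy the same sentences of quantifier rank at
most $q$. By the Ehrenfeucht--Fra\"iss\'e theorem (see~\cite{Libkin}), this holds
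if Duplicator can win the following game. In each of $q$ rounds, Spoiler picks a
vertex in one of the graphs and Duplicator answers with a vertex in the other. She
wins if the resulting pairs form an isomorphism between induced subgraphs.

Trying all values for all quantifiers decides $H\models\psi$ in time
$O(|\psi|\cdot|H|^{|\psi|})$. We call this \emph{brute force}.

\section{Short Cycles in Power-Law-Bounded Random Graph Models}\label{sec:count}

In this section we prove Theorem~\ref{thm:moment}. We begin by checking that it
applies to our models.

\begin{lemma}\label{lem:weights}
If $\Gnn$ is $\alpha$-power-law-bounded, then $\Gn$ is $D$-bounded with $D=\momn$.
\end{lemma}
\begin{proof}
With $\beta=2/(\alpha-1)$ we have
$\sum_i w_i^2=n^{\beta-1}\sum_{i=1}^n i^{-\beta}$. This is at most $1/(1-\beta)$
for $\alpha>3$, and at most $1+\ln n$ for $\alpha=3$. For $2<\alpha<3$ it is
$O(n^{\beta-1})$, and $\beta-1=(3-\alpha)/(\alpha-1)\le3-\alpha$. Take
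$D=\max(2,\kappa(n),\sum_iw_i^2)$, using $\varepsilon=3-\alpha$ in
Definition~\ref{def:plb} if $\alpha<3$.
\end{proof}

The \emph{deficiency} of a graph $H$ is
$\defi(H)=\sum_{u\in V(H)}\max(0,2-\deg_H(u))$.

\begin{lemma}\label{lem:copies}
Let $G$ be a $D$-bounded random graph with $n$ vertices, and let $H$ be a graph
with $m$ edges. The expected number of subgraphs of $G$ isomorphic to $H$ is at
most $D^{m^2+m}\,n^{\defi(H)/2}$.
\end{lemma}
\begin{proof}
Let $M_k=\sum_v w_v^k$, with $M_0=n$. The Cauchy--Schwarz inequality gives
$M_1\le\sqrt{Dn}$. Since all weights are at most $\sqrt D$, we have
$M_k\le D^{(k-2)/2}M_2\le D^{k/2}$ for $k\ge2$. Thus for all $k\ge0$
\[
M_k\le D^{k/2}\,n^{\max(0,2-k)/2}.
\]
An injection $\pi\colon V(H)\to V(G)$ maps all edges of $H$ to edges of $G$ with
probability at most $D^{m^2}\prod_{u}w_{\pi(u)}^{\deg_H(u)}$. We sum this bound over
all maps $\pi$, injective or not. As the degrees of $H$ add up to $2m$, the sum is
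\[
D^{m^2}\prod_{u\in V(H)}M_{\deg_H(u)}\le D^{m^2+m}\,n^{\defi(H)/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:moment}
If $G$ is a $D$-bounded random graph with $n$ vertices and $\ell\ge1$, then
\[
\E\bigl[p_\ell(G)\,(1+c_\ell(G))^\ell\bigr]\le D^{5(\ell+1)^4}\,n .
\]
\end{theorem}
\begin{proof}
The product counts the tuples $(P,C_1,\dots,C_\ell)$ in which $P$ is a path in $G$
with at most $\ell$ edges, and each $C_i$ is either empty or a cycle in $G$ with at
most $\ell$ edges. The union $H$ of such a tuple has at most $t=(\ell+1)^2$
vertices and at most $t$ edges. Only the ends of $P$ can have degree less than two
in $H$. If there are two ends, each has degree at least one. In either case
$\defi(H)\le2$.

There are at most $2^{t^2}$ isomorphism types for $H$. By Lemma~\ref{lem:copies},
each has at most $D^{t^2+t}n$ copies in expectation. A copy has at most $2^{2t}$
subgraphs, so it is the union of at most $2^{2t(\ell+1)}\le2^{2t^2}$ tuples. Since
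$D\ge2$, the expectation is at most $2^{3t^2}D^{t^2+t}n\le D^{5t^2}n$.
\end{proof}

\section{Compressing Neighborhoods}\label{sec:kernel}

We now shrink a graph of bounded diameter until its order is linear in its number
of short cycles. One reduction rule is enough. A \emph{branch at $u$} is an induced
rooted subtree that does not contain $u$ and is connected to the rest of the graph
by a single edge, which joins its root to $u$.

\begin{lemma}\label{lem:branch}
Let $q\ge1$ and let $B_0,\dots,B_q$ be disjoint branches at a vertex $u$ of a
labeled graph $H$. If they are isomorphic as rooted labeled trees, then
$H\equiv_qH-V(B_0)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices outside $B_0,\dots,B_q$. Duplicator answers a vertex
of $U$ with the same vertex. She also maintains a matching between the branches
$B_0,\dots,B_q$ of the first graph and $B_1,\dots,B_q$ of the second, with a fixed
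root-preserving isomorphism for each matched pair. When Spoiler plays in an
unmatched branch, she matches it to an unmatched branch of the other graph. One
exists, as fewer than $q$ rounds have been completed. In a matched branch she
answers according to the isomorphism. Together with the identity on $U$, these
isomorphisms form an isomorphism between induced subgraphs that contain all played
vertices. So she wins.
\end{proof}

\begin{theorem}\label{thm:kernel}
There are a computable function $g$ and an algorithm with the following property.
Given $q,d\ge1$ and a connected graph $H$ with at most $q$ labels and diameter at
most $d$, it computes in time $g(q,d)\|H\|$ a labeled graph $H^*\equiv_qH$ with
$|H^*|\le g(q,d)\,(1+c_{2d+1}(H))$.
\end{theorem}
\begin{proof}
Compute a breadth-first search tree $T$ from any root. Its depth is at most $d$.
Each edge outside $T$ closes with $T$ a cycle of length at most $2d+1$, and
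different edges close different cycles. Let $X$ consist of the root, the endpoints
of the edges outside $T$, and all their ancestors. Then
$|X|\le1+2d\,c_{2d+1}(H)$. If $v\notin X$, then no descendant of $v$ is in $X$.
The subtree of $T$ rooted at $v$ is therefore a branch of $H$ at the parent of $v$,
and it stays one when we delete subtrees below $v$.

We process the vertices $u$ in order of decreasing depth. Among the current
subtrees rooted at those children of $u$ that are not in $X$, we keep up to $q$ of
each isomorphism type and delete the others. Let $H^*$ be the final graph.
Applying Lemma~\ref{lem:branch} to each deletion gives $H^*\equiv_qH$.

Let $B_u$ be the tree formed by $u$ and the subtrees kept while processing $u$. Let
$\tau(a)$ be the number of isomorphism types of rooted trees with at most $a$
vertices over a fixed set of $q$ labels, and put
\[
a_0=1,\qquad a_{i+1}=1+q\,a_i\,\tau(a_i).
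\]
The subtrees considered at $u$ are the trees $B_v$ for its children $v\notin X$. By
induction on $i$, we get $|B_u|\le a_i\le a_d$ whenever $u$ has depth $d-i$. The
trees $B_u$ with $u\in X$ cover $V(H^*)$, so $|H^*|\le a_d|X|$.

It remains to bound the run time. We find $T$ and $X$ in linear time. Each tree
$B_v$ with $v\notin X$ is compared to the at most $q\,\tau(a_d)$ trees kept so far
at the parent of $v$. All these trees have at most $a_d$ vertices, so the work per
vertex is bounded by a computable function of $q$ and $d$.
\end{proof}

\begin{corollary}\label{cor:local}
For a sentence $\psi$ and a connected labeled graph $H$ of diameter at most $d$, we
can decide $H\models\psi$ in time
$g'(|\psi|,d)\,\|H\|\,(1+c_{2d+1}(H))^{|\psi|}$, where $g'$ is computable.
\end{corollary}
\begin{proof}
Ignore the labels that do not occur in $\psi$, apply Theorem~\ref{thm:kernel} with
$q=|\psi|$, and use brute force on $H^*$.
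\end{proof}

\section{Model-Checking}\label{sec:mc}

In this section we pass from graphs of bounded diameter to all graphs, and then
take expectations.

\subsection{Locality}

A formula $\omega(x)$ is \emph{$r$-local} if $G\models\omega(v)$ is equivalent to
$G[N_r(v)]\models\omega(v)$ for all labeled graphs $G$ and vertices $v$. We call a
vertex set \emph{scattered} (for a given $r$) if its elements have pairwise
distance more than $2r$.

\begin{proposition}[Gaifman~\cite{Gaifman}, see also~\cite{Grohe08}]\label{prop:gaifman}
From a first-order sentence one can compute an equivalent boolean combination of
sentences of the form
\begin{equation}\label{eq:basic}
\exists x_1\dots\exists x_s\Bigl(\bigwedge_{i<j}\dist(x_i,x_j)>2r\ \wedge\
\bigwedge_i\omega(x_i)\Bigr),
\end{equation}
where $r,s\ge1$ and $\omega$ is $r$-local.
\end{proposition}

We will run a breadth-first search of depth $r$ from every vertex. The total cost
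can be charged to short paths.

\begin{lemma}\label{lem:balls}
Every graph $G$ satisfies
$\sum_{v\in V(G)}\sum_{u\in N_r(v)}(1+\deg(u))\le6\,p_{r+1}(G)$.
\end{lemma}
\begin{proof}
For each $v$ and $u\in N_r(v)$ fix a shortest path directed from $v$ to $u$. At
most one neighbor of $u$ lies on it, and every other neighbor extends it to a
longer path. So $1+\deg(u)$ is at most two plus the number of extensions. The fixed
paths are distinct as directed paths, and so are all their extensions. A path has
at most two directions, so the sum is at most $4p_r(G)+2p_{r+1}(G)$.
\end{proof}

\subsection{Model-Checking in Graphs with Few Short Cycles}

\begin{theorem}\label{thm:det}
There are a computable function $\rho$ and an algorithm that decides
$G\models\varphi$, for every sentence $\varphi$ and every graph $G$ with at most
$|\varphi|$ labels, in time $\ell\cdot p_\ell(G)\,(1+c_\ell(G))^\ell$, where
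$\ell=\rho(|\varphi|)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:gaifman} it suffices to evaluate sentences of the
form~\eqref{eq:basic}, whose number and length are bounded in terms of $|\varphi|$.
Fix one of them and let $d=s(6r+1)$. We will apply Corollary~\ref{cor:local} only to
connected induced subgraphs $H$ of $G$ that have diameter at most $d$ and carry one
additional label, and only with sentences that do not depend on $G$. Since cycles
of $H$ are cycles of $G$, each such \emph{call} takes time
\[
O_\varphi\bigl(\|H\|\,(1+c_k(G))^k\bigr).
\]
Here $k$ and the factor hidden in $O_\varphi$ are computable from $|\varphi|$, and
we may assume $k\ge r+1$.

\emph{Step 1: Computing $W=\{v\mid G\models\omega(v)\}$.}
For each vertex $v$ we construct $H_v=G[N_r(v)]$ by breadth-first search. It has
diameter at most $2r$. We add the label $R=\{v\}$ and make one call with the
sentence $\exists x\,(R(x)\wedge\omega(x))$. By locality, the answer tells us
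whether $v\in W$. All searches share one array of marks, from which each search
removes its own marks when it is done. By Lemma~\ref{lem:balls}, both
$\sum_v\|H_v\|$ and the time to construct these graphs are $O_\varphi(p_{r+1}(G))$.

\emph{Step 2: Deciding whether $W$ has a scattered subset of size $s$.}
This is what~\eqref{eq:basic} asserts. Starting from $S=\emptyset$, we add a vertex
of $W\setminus N_{2r}(S)$ to $S$ as long as there is one and $|S|<s$. This takes
time $O(s\|G\|)$ and keeps $S$ scattered. If $|S|=s$ we accept, and if
$S=\emptyset$ we reject.

Otherwise $W\subseteq N_{2r}(S)$ with $|S|<s$. Let $F=G[N_{3r}(S)]$. A path of
length at most $2r$ between two vertices of $W$ stays within distance $r$ of its
ends, and hence lies in $F$. So a subset of $W$ is scattered in $G$ if and only if
it is scattered in $F$. Every vertex of $F$ has distance at most $3r$ from $S$ in
$F$. A shortest path in $F$ has at most $6r+1$ vertices within distance $3r$ of any
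one vertex of $S$. Thus all components of $F$ have diameter at most $d$.

For each component $H$ of $F$ we add the label $W\cap V(H)$. With $s$ calls we find
the largest $j_H\le s$ such that this label has a scattered subset of size $j_H$ in
$H$. We accept if and only if $\sum_Hj_H\ge s$. The components have total size at
most $\|G\|=p_1(G)$.

Altogether we spend time $O_\varphi\bigl(p_k(G)(1+c_k(G))^k\bigr)$. This expression
is nondecreasing in $k$, so we may take for $\rho(|\varphi|)$ any computable upper
bound on $k$ and the hidden factor.
\end{proof}

\subsection{Model-Checking in Power-Law-Bounded Random Graph Models}

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that \MC{} can be solved in expected time
$\momn^{f(|\varphi|)}n$ on all $\alpha$-power-law-bounded random graph models.

More generally, a single algorithm has expected time $D^{f(|\varphi|)}n$ on every
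$D$-bounded random graph with $n$ vertices.
\end{theorem}
\begin{proof}
We run the algorithm of Theorem~\ref{thm:det}. Its time bound depends only on
$|\varphi|$ and the unlabeled graph, so it holds for every choice of labels. On a
$D$-bounded random graph, Theorem~\ref{thm:moment} bounds its expectation by
\[
\ell\,D^{5(\ell+1)^4}n\le D^{6(\ell+1)^4}n,\qquad\text{where }\ell=\rho(|\varphi|).
\]
This is the second claim with $f(|\varphi|)=6(\rho(|\varphi|)+1)^4$. The first
follows by Lemma~\ref{lem:weights}.
\end{proof}

The algorithm is given neither $\alpha$ nor the order of the vertices. We also
recover the three cases of~\cite[Theorem~8.6]{DKR}.

\begin{corollary}\label{cor:cases}
For every model $\Gnn$ there is a function $h$ such that \MC{} can be solved on
$\Gnn$ in expected time
\begin{itemize}
\item $h(|\varphi|)\,n$, if the model is $\alpha$-power-law-bounded for some
$\alpha>3$,
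\item $\log(n)^{h(|\varphi|)}n$, if it is $3$-power-law-bounded,
\item $h(|\varphi|,\varepsilon)\,n^{1+\varepsilon}$ for each $\varepsilon>0$, if it
is $\alpha$-power-law-bounded for all $2<\alpha<3$.
\end{itemize}
\end{corollary}
\begin{proof}
In the first two cases, substitute $\momn$ into Theorem~\ref{thm:main}. In the
third, use the theorem with $\alpha=3-\min(1/2,\varepsilon/f(|\varphi|))$.
\end{proof}

\section{Implications for Various Graph Models}\label{sec:models}

In~\cite[Section~10]{DKR}, power-law-boundedness is verified for preferential
attachment graphs and for suitable Chung--Lu, configuration and
Erd\H{o}s--R\'enyi graphs. Corollary~\ref{cor:cases} yields the run times obtained
there for these models.

For independent edges we can drop the power law. In the Chung--Lu graph with
positive weights $y_1,\dots,y_n$, each edge $v_iv_j$ is present independently with
probability $\min(1,y_iy_j/\sum_ky_k)$. Its \emph{second order average degree} is
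$\bar d=\sum_iy_i^2/\sum_ky_k$.

\begin{corollary}
On Chung--Lu graphs with arbitrary positive weights, \MC{} can be solved in
expected time $\max(2,\bar d)^{f(|\varphi|)}n$.
\end{corollary}
\begin{proof}
The weights $w_i=y_i/\sqrt{\sum_ky_k}$ satisfy $\sum_iw_i^2=\bar d$ and show that
the graph is $\max(2,\bar d)$-bounded. Apply Theorem~\ref{thm:main}.
\end{proof}

This extends the corresponding bound for power-law weights in~\cite{DKR}. Taking
all $y_i=np$ gives expected time $\max(2,np)^{f(|\varphi|)}n$ on the
Erd\H{o}s--R\'enyi graph $G(n,p)$.

\section{Conclusion}

We reproved the model-checking theorem for power-law-bounded random graphs from one
moment bound, one reduction rule and Gaifman's theorem. The asymptotic
decomposition theorems of~\cite{DKR} are of independent interest. We neither use
nor reprove them.

Two limitations of the original result remain. The dependence on $|\varphi|$ is
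non-elementary, which in our proof comes from Gaifman's theorem and from the
numbers $a_d$. Moreover, clustered models typically have at least linearly many
triangles, and then Theorem~\ref{thm:det} is no better than brute force. The proof
of Theorem~\ref{thm:det} only pays for the cycles inside the subgraphs on which it
makes a call. It would be interesting to know for which clustered models these
local cycle counts have small moments.

\end{document}
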